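\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A heat flow proof of the metric SYZ conjecture\\ for toric Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the metric SYZ conjecture for Calabi-Yau hypersurfaces degenerating to the boundary of a toric Fano manifold. It rests on a gradient estimate for holomorphic sections over Ricci-flat manifolds, obtained from the heat flow. No real or non-archimedean Monge-Amp\`ere equation is used.
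\end{abstract}

\section{Introduction}

In its metric form, the conjecture of Strominger, Yau and Zaslow (SYZ) \cite{SYZ} makes the following prediction.

\begin{conj}\label{SYZconj} (\cf \cite{LiNA}\cite{LiFano})
Let $X_t$ be a polarized maximal degeneration of $d$-dimensional Calabi-Yau manifolds, with their Ricci-flat K\"ahler metrics. For every $\delta>0$ and every sufficiently small $t\neq 0$, some open subset of $X_t$ of normalized Calabi-Yau measure at least $1-\delta$ is fibred by special Lagrangian tori $T^d$.
\end{conj}

Y. Li proved this for the Fermat family \cite{LiFermat}, and reduced the general case to a comparison property for the non-archimedean Monge-Amp\`ere (MA) equation \cite{LiNA}. That property was checked for further hypersurfaces in projective space by Hultgren-Jonsson-Mazzon-McCleerey \cite{HJMM} and Pille-Schneider \cite{PS}, and for a class of hypersurfaces in toric Fano manifolds by Li \cite{LiFano}, through a variational problem on polytopes. Andreasson and Hultgren \cite{AH} characterized the solvability of the underlying real MA equation by optimal transport, and gave examples where it has no solution. Recently Li \cite{LiVal} obtained the conjecture in general, using the valuatively independent bases which Blum and Liu \cite{BlumLiu} construct by birational geometry.

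All of these proofs produce a solution of the real MA equation, show by uniform pluripotential estimates that the Calabi-Yau potentials converge to it, and improve the convergence by regularity theory and Savin's small perturbation theorem. Our observation is that the conjecture can be proved without finding the limit. It is enough to compare the Calabi-Yau metric with a flat one \emph{up to a bounded factor}, on large tubes filling most of the volume. Such a comparison follows from Ricci-flatness by a soft argument.

The setting is that of \cite{LiFano}. Let $X_\Delta$ be the toric Fano manifold of dimension $d+1\geq 2$ defined by an integral reflexive Delzant polytope $\Delta$, and let $L\to X_\Delta$ be any ample line bundle. Let $X_{can}$ be the anticanonical section cutting out the toric boundary. Let $F$ be an anticanonical section whose zero locus is smooth and transverse to all toric strata; in particular $F$ is nonzero at the toric fixed points. Consider the hypersurfaces
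\begin{equation}\label{family}
X_t=\{X_{can}+tF=0\}\subset X_\Delta,
\end{equation}
polarized by $L$.

\begin{thm}\label{SYZthm}
Conjecture \ref{SYZconj} is true for the family (\ref{family}).
\end{thm}

This contains the main theorem of \cite{LiFano}, which assumes in addition that no vertex of $\Delta$ is orthogonal to a vertex of the dual polytope. In view of \cite{BlumLiu}\cite{LiVal}, it is the proof and not the statement that is new. Apart from Yau's theorem and textbook material, we use only the Bishop-Gromov, Bakry-\'Emery and Li-Yau inequalities, and Calabi's interior estimate.

Section \ref{gradientsection} contains the new ingredient, a gradient estimate which makes no reference to degenerations. Section \ref{applicationsection} deduces Theorem \ref{SYZthm}. Three steps there are known: the volume asymptotics \cite{BJ}, the diameter bound of Li and Tosatti \cite{LT}, and the perturbation of special Lagrangian tori due to McLean \cite{McLean} and Zhang \cite{Zhang}. We prove each in the form we need.

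\begin{rmk}
The works above give information beyond Conjecture \ref{SYZconj}, namely a limiting potential solving the real MA equation. We do not recover this. The base of our fibration is an open set depending on $t$, whose shape we do not control.
\end{rmk}

\section{The gradient estimate}\label{gradientsection}

\subsection{Motivation: from most points to most balls}

Put $s=|\log|t||$, and scale the Calabi-Yau metric to lie in the class $\pi s\,c_1(L)$. Most of $X_t$ is then covered by domains in $(\C^*)^d$, on which the volume form is comparable to that of the flat cylindrical metric. Upper bounds on $|\nabla\log|z_j||$ would compare the two metrics in one direction, and the volume form would give the other. Since the coordinates $z_j$ are ratios of sections of $L$, we need to bound $|\nabla\log|\sigma||$ for a holomorphic section $\sigma$.

A diameter bound gives an $L^1$ estimate, hence a bound at most points. The difficulty is to get a bound on most \emph{balls of large radius}, and in particular to keep the zeros of $\sigma$ away from these balls. We do this by comparing $\log|\sigma|$ with its evolution under the heat flow.

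\subsection{The heat flow}

Let $(X,g)$ be a compact connected Riemannian manifold of real dimension $n$ with $\mathrm{Ric}\geq0$. In this section, integrals, $L^1$ norms and the measures $|E|$ of subsets refer to the volume measure normalized to total mass one. Write $\Delta_g$ for the Laplacian and $P_\tau=e^{\tau\Delta_g}$ for the heat semigroup. We use the following classical facts.

\begin{itemize}
\item (Bishop-Gromov) $|B(q,R)|\leq (R/r)^n|B(q,r)|$ for $0<r\leq R$.
\item (Bakry-\'Emery \cite[section 3.2]{BGL}) $|\nabla P_\tau\phi|\leq P_\tau|\nabla\phi|$ for $\phi\in W^{1,1}$.
\item (Li-Yau \cite{LY}) For $\phi\geq 0$ integrable and not almost everywhere zero,
\begin{equation}\label{LiYau}
\frac{|\nabla P_\tau\phi|^2}{P_\tau\phi}\leq \Delta_gP_\tau\phi+\frac{n}{2\tau}P_\tau\phi,
\end{equation}
\begin{equation}\label{Harnack}
P_\tau\phi(y)\leq 2^{n/2}e^{\dist(y,q)^2/4\tau}\,P_{2\tau}\phi(q),\quad \forall y,q\in X.
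\end{equation}
\end{itemize}

The next lemma is a form of the usual gradient bound for the Green function.

\begin{lem}\label{Greenlem}
If $f\in W^{1,1}$ and $\Delta_gf$ is a signed measure of total variation $\norm{\Delta_gf}_1$, then $\norm{\nabla f}_1\leq C(n)\diam(X)\norm{\Delta_gf}_1$.
\end{lem}

\begin{proof}
Approximating $f$ by $P_\tau f$, we may assume that $f$ is smooth. We may also assume $\int f=0$. Put $\tau_0=2\diam(X)^2$ and write
\begin{equation}\label{Duhamel}
f=P_{\tau_0}f-\int_0^{\tau_0}P_\tau\Delta_gf\,d\tau .
\end{equation}
Integrating (\ref{Harnack}) in $y$ gives $P_{\tau_0}\phi\geq c\int\phi$ for $\phi\geq0$, with $c=c(n)>0$. Applied to the positive and negative parts of $f$, this yields $\norm{P_{\tau_0}f}_1\leq(1-c)\norm{f}_1$. Hence $c\norm{f}_1\leq\tau_0\norm{\Delta_gf}_1$ by (\ref{Duhamel}).

Integrating (\ref{LiYau}) and using Cauchy-Schwarz gives $\norm{\nabla P_\tau\phi}_1\leq\sqrt{n/2\tau}\,\norm{\phi}_1$, first for $\phi\geq0$ and then for all $\phi$. Now take the gradient of (\ref{Duhamel}):
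\[
\norm{\nabla f}_1\leq C\tau_0^{-1/2}\norm{f}_1+C\tau_0^{1/2}\norm{\Delta_gf}_1\leq C\tau_0^{1/2}\norm{\Delta_gf}_1. \qedhere
\]
\end{proof}

\subsection{Two subsolutions}\label{subsolutions}

Now let $(X,g,J,\omega)$ be a compact connected Ricci-flat K\"ahler manifold of real dimension $n=2d$. Suppose that, for a line bundle $L$ and constants $s,D>0$,
\begin{equation}\label{hypothesis}
[\omega]=\pi s\,c_1(L),\qquad \diam(X)\leq Ds.
\end{equation}
Give $L$ a Hermitian metric with Chern form $\omega/\pi s$. Let $\sigma\not\equiv 0$ be a holomorphic section with zero set $Z$, and put
\[
a=\log|\sigma|,\qquad G=\sqrt{1+|\nabla a|^2}.
\]
Away from $Z$ we have $i\partial\bar\partial a=-\omega/s$, so $\Delta_ga=-n/s$. Locally $a$ is the sum of a plurisubharmonic function and a smooth one. Thus $a\in W^{1,1}$, and $\Delta_ga+n/s$ is a nonnegative measure on $X$, necessarily of mass $n/s$. Hence $\norm{\Delta_ga}_1\leq 2n/s$, and Lemma \ref{Greenlem} gives
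\begin{equation}\label{L1bound}
\int G\leq C_1=C_1(d,D).
\end{equation}

The following is a logarithmic version of the Bochner inequality behind the usual gradient estimate for holomorphic sections (\cf \cite{DS}).

\begin{lem}\label{submeanlem}
For every $\tau>0$, we have on $X\setminus Z$
\[
a\leq P_\tau a+\frac{n\tau}{s},\qquad
a+\log G\leq P_\tau(a+\log G)+\frac{n\tau}{s}+\frac{2\tau}{s^2}.
\]
\end{lem}

\begin{proof}
Away from $Z$ we have $\Hess a=S-s^{-1}g$, where the symmetric endomorphism $S$ anticommutes with $J$. The eigenvalues of $S$ therefore come in opposite pairs. If $\lambda$ is the largest, then
\[
|\Hess a|^2\geq2\lambda^2,\qquad |\Hess a(\nabla a)|\leq(\lambda+s^{-1})|\nabla a|.
\]
Put $p=|\nabla a|^2$. Since $\Delta_ga$ is constant and $\mathrm{Ric}=0$, Bochner's formula gives
\[
\begin{split}
\Delta_g\log G&=\frac{|\Hess a|^2}{G^2}-\frac{2|\Hess a(\nabla a)|^2}{G^4}
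\geq\frac{2}{G^4}\Big(\lambda^2(1+p)-(\lambda+s^{-1})^2p\Big)\\
&=\frac{2}{G^4}\Big((\lambda-p/s)^2-p(1+p)/s^2\Big)\geq-\frac{2}{s^2}.
\end{split}
\]

Let $b$ be $a$ or $a+\log G$, and let $c$ be $n/s$ or $n/s+2/s^2$ accordingly, so that $\Delta_gb\geq-c$ away from $Z$. The function $b$ is integrable by (\ref{L1bound}). It is bounded above because $|\sigma|G\leq|\sigma|+|\nabla\sigma|$. For $\eta,k>0$, the continuous function $b'=\max(b+\eta a,-k)$ is therefore constant near $Z$, and satisfies $\Delta_gb'\geq-(c+\eta n/s)$ weakly on all of $X$. Hence $b'\leq P_\tau b'+(c+\eta n/s)\tau$. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The estimate on most balls}

\begin{thm}\label{gradientthm}
For every $0<\delta<1$ there is $K=K(d,D,\delta)$ with the following property. Let $R\geq1$, and assume (\ref{hypothesis}) with $s$ sufficiently large depending on $d,D,\delta,R$. Then for every holomorphic section $\sigma\not\equiv0$ of $L$, and all $q$ outside a set of measure at most $\delta$,
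\[
\sigma\neq0\quad\text{and}\quad |\nabla\log|\sigma||\leq K\qquad\text{on }B(q,R).
\]
\end{thm}

The essential feature is that $K$ does not depend on $R$.

\begin{proof}
Take $\tau=R^2$ and $s\geq2R$, and put
\[
u=P_\tau a-a+\frac{n\tau}{s},\qquad v=e^{-u}=|\sigma|\,e^{-P_\tau a-n\tau/s}.
\]
The function $v$ is Lipschitz on $X$ and vanishes exactly on $Z$. By Lemma \ref{submeanlem} we have $u\geq0$, so $0\leq v\leq1$ and
\begin{equation}\label{vmean}
\int(1-v)\leq\int u=\frac{nR^2}{s}.
\end{equation}
The second inequality of that lemma and Jensen's inequality give $\log G\leq u+\log P_\tau G+\frac12$, whence
\begin{equation}\label{Gbound}
vG\leq 2P_\tau G\quad\text{on }X\setminus Z.
\end{equation}
By Bakry-\'Emery, $|\nabla u|\leq|\nabla P_\tau a|+|\nabla a|\leq P_\tau G+G$. Therefore
\begin{equation}\label{vLip}
|\nabla v|=v|\nabla u|\leq3P_\tau G\quad\text{on }X\setminus Z.
\end{equation}

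Since $\int P_{2\tau}G\leq C_1$ by (\ref{L1bound}), the set $E_0=\{P_{2\tau}G\leq2C_1/\delta\}$ has measure at least $1-\delta/2$. For $q\in E_0$, the Harnack inequality (\ref{Harnack}) gives
\begin{equation}\label{K1}
P_\tau G\leq K_1:=2^{d+1}e\,C_1/\delta\quad\text{on }B(q,2R).
\end{equation}
Call $q\in E_0$ \emph{good} if $v\geq1/2$ on $B(q,R)$, and \emph{bad} otherwise. At a good point, (\ref{Gbound}) and (\ref{K1}) give the conclusion with $K=4K_1$. It remains to bound the measure of the bad set by $\delta/2$.

Choose a maximal collection of bad points $q_i$ at mutual distances at least $4R$, and points $y_i\in B(q_i,R)$ with $v(y_i)<1/2$. The balls $B(y_i,5R)$ cover the bad set. Put $r=1/(12K_1)<1$. The balls $B(y_i,r)\subset B(q_i,2R)$ are disjoint, and $v\leq3/4$ on them by (\ref{vLip}) and (\ref{K1}). By Bishop-Gromov and (\ref{vmean}), the bad set has measure at most
\[
\Big(\frac{5R}{r}\Big)^n\sum_i|B(y_i,r)|\leq4\Big(\frac{5R}{r}\Big)^n\int(1-v)\leq 4\Big(\frac{5R}{r}\Big)^n\frac{nR^2}{s}.
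\]
This is less than $\delta/2$ for large $s$.
\end{proof}

\section{Application to the SYZ conjecture}\label{applicationsection}

\subsection{Complex geometry setup}

We return to the family (\ref{family}), with $s=|\log|t||$ large. Let $\omega_t$ be the Ricci-flat K\"ahler form in the class $\pi s\,c_1(L)$, with metric $g_t$ and normalized volume measure $\mu_t$. Thus $\mu_t$ is proportional to $\Omega_t\wedge\overline{\Omega}_t$, where $\Omega_t$ is the holomorphic volume form. A $d$-dimensional submanifold is \emph{special Lagrangian} if $\omega_t$ and $\im\Omega_t$ restrict to zero on it, a condition which is unaffected by scaling $\omega_t$. The phase of $\Omega_t$ will be fixed in Lemma \ref{chartlem}. Constants are independent of $t$, and $o(1)$ refers to $t\to0$.

The flat model is $\R^d\times T^d=(\C/2\pi i\Z)^d$, with coordinates $w_j=x_j+i\theta_j$, Euclidean metric $g_0$, volume measure $\vol_0$, and
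\[
\omega_0=\sum dx_j\wedge d\theta_j,\qquad \Omega_0=i^{-d}dw_1\wedge\dots\wedge dw_d.
\]
Let $\Sigma\subset\R^d$ be the simplex $\{x_j>\sqrt s,\ \sum x_j<s-\sqrt s\}$. The toric fixed points are labelled by the vertices $m$ of $\Delta$, whose number we denote by $N$.

\begin{lem}\label{chartlem}
For small $t$, the hypersurface $X_t$ is smooth and connected. It carries a holomorphic volume form $\Omega_t$, and contains disjoint open sets $U_m$ biholomorphic to $\Sigma\times T^d$, with the following properties.
\begin{enumerate}
\item On $U_m$ we have $e^{-w_j}=\sigma_j/\sigma_0$, for sections $\sigma_0,\dots,\sigma_d$ of $L$ without zeros in $U_m$.
\item On $U_m$ we have $\Omega_t=\pm f\Omega_0$, where $f=1+o(1)$ uniformly, and $f$ has mean one over each torus $\{x\}\times T^d$.
\item $\mu_t(\bigcup_m U_m)=1-o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By transversality, the toric boundary is covered by finitely many small coordinate polydiscs, in each of which $X_t$ has one of the equations
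\begin{equation}\label{localmodels}
\zeta_1\cdots\zeta_k=t\quad(k\leq d+1),\qquad \zeta_1\cdots\zeta_k=t\zeta_{k+1}\quad(k\leq d).
\end{equation}
For small $t$ these polydiscs cover $X_t$, which is therefore smooth. It is connected because it is an ample divisor.

At the fixed point $m$, let $z_1,\dots,z_{d+1}$ be the toric coordinates, and trivialize the anticanonical bundle so that $X_{can}=z_1\cdots z_{d+1}$. Then $F$ is a polynomial with $F(0)\neq0$. Since $L$ is ample and $X_\Delta$ is smooth, $z_j=\sigma_j/\sigma_0$ for monomial sections of $L$, with $\sigma_0$ nowhere zero in this chart. We start from the residue along $X_t$ of
\[
\frac{d\log z_1\wedge\dots\wedge d\log z_{d+1}}{1+tF/X_{can}},
\]
which is a holomorphic volume form $\Omega_t$, independent of the chart up to sign.

Put $z_j=e^{-w_j}$ for $j\leq d$, with $x\in\Sigma$. On the circle $|z_{d+1}|=1$ we have $|tF/X_{can}|\leq Ce^{-\sqrt s}$. By Rouch\'e's theorem, $X_{can}+tF$ has exactly one zero $z_{d+1}$ in the unit disc, and it is $O(e^{-\sqrt s})$. These zeros form a graph $U_m$ over $\Sigma\times T^d$, for which item 1 holds. The sets $U_m$ shrink to distinct fixed points, so they are disjoint. On $U_m$,
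\[
\Omega_t=\pm f\,dw_1\wedge\dots\wedge dw_d,\qquad
f=\frac{1}{2\pi i}\oint_{|z_{d+1}|=1}\frac{d\log z_{d+1}}{1+tF/X_{can}}=1+o(1).
\]
The mean of $f$ over $\{x\}\times T^d$ is the mean of $(1+tF/X_{can})^{-1}$ over a real $(d+1)$-torus. No pole is crossed as we increase the radii $|z_j|$ of this torus to $1$. So the mean equals the mean $\varpi=1+o(1)$ over the compact torus $\{|z_1|=\dots=|z_{d+1}|=1\}$, which is the same in every chart. Dividing $\Omega_t$ by $i^d\varpi$ gives item 2.

Each $U_m$ has mass comparable to $s^d$ for the measure $|\Omega_t\wedge\overline{\Omega}_t|$. We show that the rest has mass $o(s^d)$. In the first model in (\ref{localmodels}), we eliminate $\zeta_k$. Then $\Omega_t$ is a bounded multiple of $\bigwedge_{j<k}d\log\zeta_j\wedge\bigwedge_{j>k}d\zeta_j$, where $|t|<|\zeta_j|<1$ for $j<k$. In the second, we eliminate $\zeta_{k+1}$. Then $\Omega_t$ is a bounded multiple of $t^{-1}\bigwedge_{j\neq k+1}d\zeta_j$, on a region where $|\zeta_1\cdots\zeta_k|<|t|$; this region has volume $O(|t|^2s^{k-1})$. In both cases the mass is $O(s^{k-1})$, which is negligible for $k\leq d$.

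The case $k=d+1$ occurs only at the fixed points, where we take $\zeta_j=z_j$ for $j\leq d$ and $\zeta_{d+1}=-z_{d+1}/F$. A point of $X_t\setminus U_m$ in this polydisc has $x\in\{x_j>0,\ \sum x_j<s\}\setminus\Sigma$, a set of volume $O(s^{d-1/2})$. This proves item 3.
\end{proof}

Write $(L^d)=\int_{X_t}c_1(L)^d$, so that $\omega_t^d=(\pi s)^d(L^d)\mu_t$. By Lemma \ref{chartlem}, on each $U_m$ we have
\begin{equation}\label{volumeform}
\mu_t=\frac{(1+o(1))\vol_0}{N\vol_0(\Sigma\times T^d)},\qquad C^{-1}\omega_0^d\leq\omega_t^d\leq C\omega_0^d.
\end{equation}
Moreover $\omega_t=-s\,i\partial\bar\partial\log|\sigma_0|$ is exact on $U_m$.

\subsection{Diameter bound}

The next lemma is a special case of \cite[Thm. 1.1]{LT}, and the proof is a variant of the one given there.

\begin{lem}\label{diameterlem}
There is a constant $D$ such that $\diam(X_t,g_t)\leq Ds$ for all small $t$.
\end{lem}

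\begin{proof}
Fix $m$. Freezing all but one of the coordinates $w_j$ defines an annulus in $U_m$. In the projective embedding by $L$, it is an open part of a one-dimensional component of a linear section of $X_t$, by item 1 of Lemma \ref{chartlem}. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton} this component has degree at most $(L^d)$, so the annulus has $g_t$-area at most $\pi s(L^d)$. Integrating over the frozen coordinates gives $\int_{U_m}\tr_{g_0}g_t\,d\vol_0\leq Cs^d$.

Let $\rho$ be the $g_t$-distance from any point of $X_t$, and let $\bar\rho$ be its $\vol_0$-average over $U_m$. We have $|d\rho|_{g_0}^2\leq\tr_{g_0}g_t$. By the Poincar\'e inequality on the flat domain $\Sigma\times T^d$, the average of $|\rho-\bar\rho|$ over $U_m$ is at most $Cs$. By (\ref{volumeform}), the shell $\{|\rho-\bar\rho|<C_2s\}$ then has $\mu_t$-measure at least $1/(4N)$, for a suitable constant $C_2$. If $\bar\rho>C_2s$, Bishop-Gromov bounds the measure of this shell by
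\[
1-\Big(\frac{\bar\rho-C_2s}{\bar\rho+C_2s}\Big)^{2d}\leq\frac{4dC_2s}{\bar\rho}.
\]
So $\bar\rho\leq16dNC_2s$ in all cases. Averaging the triangle inequality over $U_m$ bounds the distance between any two points by twice this number.
\end{proof}

\subsection{Comparison with the flat metric}

\begin{prop}\label{comparisonprop}
For every $0<\delta<1$ there is $\Lambda\geq1$ with the following property. For every $R\geq1$ and all $t$ small depending on $\delta,R$, there is a set $E\subset\bigcup U_m$ with $\mu_t(E)\geq1-\delta$, such that for each $q=(y,\theta)\in E\cap U_m$, the tube $\{|x-y|<R\}\times T^d$ lies in $U_m$, and on it
\begin{equation}\label{equivalence}
\Lambda^{-1}\omega_0\leq\omega_t\leq\Lambda\omega_0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{diameterlem} we can apply Theorem \ref{gradientthm} to the $N(d+1)$ sections in Lemma \ref{chartlem}, with $\delta/(2N(d+1))$ in place of $\delta$, and with a radius $R'$ to be chosen. Remove the exceptional sets from $\bigcup U_m$, and also the points with $\dist(x,\partial\Sigma)\leq R$. What remains is a set $E$ with $\mu_t(E)\geq1-\delta/2-o(1)$.

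Let $q\in E\cap U_m$. On $B(q,R')\cap U_m$, the functions $x_j=\log|\sigma_0|-\log|\sigma_j|$ satisfy $|dx_j|_{g_t}\leq2K$. Also $|d\theta_j|_{g_t}=|dx_j|_{g_t}$, since $w_j$ is holomorphic. Hence $\omega_0\leq8dK^2\omega_t$ there. Together with $\omega_t^d\leq C\omega_0^d$, this gives (\ref{equivalence}) on $B(q,R')\cap U_m$, with $\Lambda$ independent of $R'$.

Now choose $R'>\sqrt\Lambda\,(R+\pi\sqrt d)$. Every point of the tube is joined to $q$ inside the tube by a path of $g_0$-length at most $R+\pi\sqrt d$. Any initial segment of this path lying in $B(q,R')$ has $g_t$-length at most $\sqrt\Lambda\,(R+\pi\sqrt d)$, so the path never leaves $B(q,R')$. Thus (\ref{equivalence}) holds on the whole tube.
\end{proof}

\subsection{The special Lagrangian fibration}

We recall the local form of Calabi's estimate. It follows by scaling from \cite[Cor. 1.2]{SW}, applied to a stationary K\"ahler-Ricci flow.

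\begin{thm}\label{Calabithm}
Let $\omega$ be a Ricci-flat K\"ahler form on a Euclidean ball of radius $r$ in $\C^d$, with $\Lambda^{-1}\omega_0\leq\omega\leq\Lambda\omega_0$. Then at the centre, the $k$-th derivatives of the coefficients of $\omega$ are bounded by $C(d,k,\Lambda)r^{-k}$.
\end{thm}

So a metric satisfying (\ref{equivalence}) on a large tube is nearly flat in the middle of it, and we can perturb the coordinate tori as in \cite{McLean}\cite{Zhang}. Write $V_r$ for the $r$-neighbourhood of a set $V\subset\R^d$.

\begin{prop}\label{fibrationprop}
Let $V\subset\R^d$ be open, and let $R$ be sufficiently large depending on $d,\Lambda$. Suppose that $V_R\times T^d$ carries
\begin{itemize}
\item an exact Ricci-flat K\"ahler form $\omega$ with $\Lambda^{-1}\omega_0\leq\omega\leq\Lambda\omega_0$;
\item a holomorphic form $\Omega=f\Omega_0$, where $|f-1|\leq1/R$ and $f$ has mean one over each torus $\{x\}\times T^d$.
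\end{itemize}
Then there is an open embedding $\Psi:V\times T^d\to V_R\times T^d$, with Jacobian at least $1-C(d,\Lambda)/R$, which maps each torus $\{y\}\times T^d$ onto a special Lagrangian submanifold for $(\omega,\Omega)$.
\end{prop}

\begin{proof}
Let $y\in V_1$, and average the coefficients of $\omega$ over $\{y\}\times T^d$. The result is a constant $(1,1)$-form, which vanishes on this torus because $\omega$ is exact. It therefore has the shape
\[
\omega_A=\sum A_{jk}\,dx_j\wedge d\theta_k,\qquad A\text{ real symmetric},\quad \Lambda^{-1}\leq A\leq\Lambda.
\]
Apply Theorem \ref{Calabithm} to $\omega$, and Cauchy's estimates to $f$, on balls of radius $R/2$ in the covering space $V_R\times\R^d$. We find that $(\omega,\Omega)-(\omega_A,\Omega_0)$ is $O(1/R)$ in each $C^k$ norm on $\{|x-y|<2\}\times T^d$.

Let $\mathcal X$ be the space of $C^{2,1/2}$ maps $\xi:T^d\to\R^d$ of mean zero. Let $\mathcal Y$ be the space of pairs consisting of a $2$-form and a $d$-form on $T^d$, both exact and of class $C^{1,1/2}$. For $\xi$ in the unit ball of $\mathcal X$, put $\iota(\theta)=(y+\xi(\theta),\theta)$ and
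\[
\Phi_y(\xi)=(\iota^*\omega,\ \iota^*\im\Omega).
\]
This lies in $\mathcal Y$, since $\omega$ is exact and $\im\Omega$ has zero integral over $\{y\}\times T^d$. The analogous map for $(\omega_A,\Omega_0)$ vanishes at $\xi=0$, and its derivative there is
\[
\mathcal D\xi=\Big(d\sum A_{jk}\xi_j\,d\theta_k,\ -(\operatorname{div}\xi)\,d\theta_1\wedge\dots\wedge d\theta_d\Big).
\]
If we identify $\xi$ with a $1$-form using the flat metric $A$ on $T^d$, this is the operator $(d,d^*)$. By Hodge theory $\mathcal D:\mathcal X\to\mathcal Y$ is an isomorphism, and $\norm{\mathcal D^{-1}}\leq C$ because $A$ ranges over a compact set.

For $\norm{\xi}\leq\epsilon\leq 1$ we have
\[
\norm{\Phi_y(0)}+\norm{\partial_y\Phi_y(\xi)}\leq C/R,\qquad \norm{\partial_\xi\Phi_y(\xi)-\mathcal D}\leq C(\epsilon+1/R).
\]
Fix $\epsilon$ small depending on $d,\Lambda$. For large $R$, the map $\xi\mapsto\xi-\mathcal D^{-1}\Phi_y(\xi)$ is a contraction of the closed $\epsilon$-ball with constant $1/2$. So $\Phi_y$ has exactly one zero $\xi_y$ in this ball, and $\norm{\xi_y}\leq C/R$. This characterization of $\xi_y$ does not involve $A$. By the implicit function theorem, $\xi_y$ therefore depends smoothly on $y\in V_1$, with $\norm{\partial_y\xi_y}\leq C/R$. By elliptic regularity it is smooth in $(y,\theta)$.

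Define $\Psi(y,\theta)=(y+\xi_y(\theta),\theta)$. Its Jacobian is $1+O(1/R)$, and it maps the coordinate tori to special Lagrangians. Suppose $\Psi(y,\theta)=\Psi(y',\theta)$ with $y,y'\in V$. Then $|y-y'|\leq C/R<1$, so the segment from $y$ to $y'$ lies in $V_1$. Hence $|y-y'|=|\xi_y(\theta)-\xi_{y'}(\theta)|\leq\frac CR|y-y'|$, which forces $y=y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SYZthm}]
Given $0<\delta<1$, take $\Lambda$ from Proposition \ref{comparisonprop}. Next fix $R$ so large that Proposition \ref{fibrationprop} applies, with Jacobian at least $1-\delta$. For small $t$, Proposition \ref{comparisonprop} with radius $R+1$ provides a set $E$ with $\mu_t(E)\geq1-\delta$.

For each $m$, let $V\subset\R^d$ be the $1$-neighbourhood of the projection of $E\cap U_m$. Then $V_R\times T^d\subset U_m$, and (\ref{equivalence}) holds there. The form $\omega_t$ is exact on $U_m$, and Lemma \ref{chartlem} gives the hypothesis on $\pm\Omega_t$ once $t$ is small. Proposition \ref{fibrationprop} now produces an open set $W_m=\Psi(V\times T^d)\subset U_m$, fibred over $V$ by special Lagrangian tori for $(\omega_t,\Omega_t)$. The $W_m$ are disjoint, and $V\times T^d\supset E\cap U_m$. By (\ref{volumeform}),
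\[
\mu_t\Big(\bigcup_m W_m\Big)\geq(1-o(1))(1-\delta)\,\mu_t(E)\geq1-3\delta
\]
for small $t$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{rmk}
Toric geometry was used only for Lemma \ref{chartlem} and for the very ampleness of $L$. Similar charts exist near the deepest strata of any semistable maximal degeneration (\cf \cite{BJ}\cite{LT}). We expect the argument to extend to that setting, but do not carry this out here.
\end{rmk}

\end{document}
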